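\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{introA}{Theorem \ref{endlength}}
\newtheorem*{introB}{Theorem \ref{genericbinomial}}
\newtheorem*{introC}{Theorem \ref{multigraded}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
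\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Generators and Relations of Canonical Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\w$. Jorgensen and Leuschke asked whether $\w$ must have more relations than generators when $R$ is not Gorenstein. We show that it must whenever $\w$ is defined by binomial relations at the minimal primes of $R$. This answers their question for all multigraded algebras whose graded pieces have dimension at most one, in particular for monomial quotients of toric rings, and for all rings of generic type at most two. The main ingredient is an elementary lower bound for the length of an endomorphism ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Cohen--Macaulay local ring of dimension $d$ with canonical module $\w$. The Betti number $\beta_i(\w)$ is the $(d+i)$-th Bass number of $R$. These numbers are $1,0,0,\dots$ when $R$ is Gorenstein, and otherwise they are expected to grow from the very first step. This paper concerns that first step.

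\begin{question}[Jorgensen--Leuschke \cite{JL07}]
If $\beta_1(\w)\leq\beta_0(\w)$, must $R$ be Gorenstein?
\end{question}

Christensen, Striuli and Veliche took up the question in \cite{CSV10}, where they studied the Bass numbers of Golod rings, fiber products, Teter rings and rings with radical cube zero. Avramov settled it in embedding codimension at most three (\cite[Theorem 4.1]{Av12}). The companion question in \cite{JL07}, on exponential growth, has just been answered by Lyle (\cite{Ly26}), but his bounds do not give $\beta_1(\w)>\beta_0(\w)$. The most general result we know is due to Kimura, who proved that the answer is yes when $R$ is generically Gorenstein, and deduced the case of quotients of Gorenstein rings by monomials in a regular sequence (\cite{Ki26}).

Kimura works in dimension one and uses that $\w$ has a rank. His argument is not available for an Artinian ring, or for any ring that fails to be Gorenstein at some minimal prime, and these are the rings we treat. Our approach is to compare lengths. An Artinian ring has the same length as $\End_R(\w)$, while a square presentation tends to force a module to have more endomorphisms than that. We do not settle the question for all rings: we need a condition on the shape of the relations. On the other hand, the main results place no bound on the dimension, codimension, type or Loewy length, and they hold in every characteristic.

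Here is an outline. A square matrix $(a_{ij})$ is \emph{Hessenberg} if $a_{ij}=0$ for $i>j+1$. In Section \ref{pairs} we attach a module to a pair of square matrices and record how it behaves when an entry is perturbed or a unit entry is removed. In Section \ref{small} we use these two operations to prove:

\begin{introA}
Let $R$ be an Artinian local ring, let $A$ be a Hessenberg matrix over $R$, and set $M=\coker A$. Then
\[
\ell(\End_R(M))\geq \ell(R/(\det A)),
\]
with equality if and only if $M$ is cyclic.
\end{introA}

In Section \ref{canonical} we turn to canonical modules. Call a module \emph{binomial} if it has a presentation in which each relation involves at most two generators. Combining the theorem above with Kimura's, we obtain:

\begin{introB}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\w$. Assume that $\w_\p$ is binomial for every minimal prime $\p$ of $R$. If $R$ is not Gorenstein, then $\beta_1(\w)>\beta_0(\w)$.
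\end{introB}

Kimura's theorem is the case in which every $\w_\p$ is cyclic. Our main application is:

\begin{introC}
Let $S$ be a finitely generated algebra over a field $k$, with a $\Z^n$-grading such that $\dim_kS_a\leq 1$ for all $a\in\Z^n$. Let $\q$ be a prime of $S$ such that $R=S_\q$ is Cohen--Macaulay and not Gorenstein. Then $\beta_1(\w_R)>\beta_0(\w_R)$.
\end{introC}

This covers every Cohen--Macaulay quotient of an affine semigroup ring by a monomial ideal. In the final section we deduce the case of rings of generic type at most two (Corollary \ref{typetwo}) and a toric version of Kimura's result on monomials in a regular sequence (Corollary \ref{regseq}). We also show that the general question is equivalent to a freeness criterion for modules with $\End_R(M)\cong R$ (Proposition \ref{equivalence}).

\section{A module attached to two matrices}\label{pairs}

All rings are commutative and Noetherian, and all modules are finitely generated. For a module $M$ over a local ring $(R,\m,k)$, we write $\ell(M)$ for its length and $\beta_i(M)$ for its Betti numbers. We count the zero module as cyclic. Matrices act on column vectors, so the columns of $A$ are the relations of $\coker A$.

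We say that $M$ is a \emph{Hessenberg module} if it is the cokernel of a square Hessenberg matrix. We say that $M$ is \emph{binomial} if it is the cokernel of a matrix, of any size, with at most two nonzero entries in each column. Neither presentation is required to be minimal.

Let $\Mat_s(R)$ be the module of $s\times s$ matrices, and let $E$ denote the matrix with $1$ in position $(1,1)$ and zeros elsewhere. The size of $E$ will be clear from context. For $A,U\in\Mat_s(R)$ we set
\begin{align*}
B(A)&=\{AV+WA \mid V,W\in\Mat_s(R),\ \tr V+\tr W=0\},\\
Q(A,U)&=\Mat_s(R)/(B(A)+RU),\\
\varphi(A,U)&=\tr(\adj(A)\,U).
\end{align*}
Here $\adj(A)$ is the classical adjoint, which is $1$ when $s=1$. When $R$ is Artinian we also set
\[
\delta(A,U)=\ell(Q(A,U))-\ell(R/(\varphi(A,U))).
\]
A matrix is \emph{supported in a row} if its other rows are zero.

\begin{remark}\label{basics}
\begin{enumerate}
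\item We have $\varphi(A,AV+WA)=(\tr V+\tr W)\det A$, so $\varphi(A,-)$ vanishes on $B(A)$. These are the first two maps of the Gulliksen--Neg\aa rd complex \cite{GN72}. We will not need its exactness.
\item The formation of $Q(A,U)$ commutes with base change, because the pairs $(V,W)$ with $\tr V+\tr W=0$ form the kernel of a split surjection of free modules.
\item If $U=(u_{ij})$ is supported in the first row, then $\varphi(A,U)=\sum_ju_{1j}C_{1j}$, where the $C_{1j}$ are the cofactors of $A$ along its first row. In this case $\varphi(A,U)$ does not depend on the first row of $A$.
\end{enumerate}
\end{remark}

Our interest in $\delta$ comes from the following observation.

\begin{lem}\label{endlemma}
Let $R$ be Artinian, $A\in\Mat_s(R)$ and $M=\coker A$. Then
\[
\delta(A,EA)=\ell(\End_R(M))-\ell(R/(\det A)).
\]
\end{lem}

\begin{proof}
Since $\tr E=1$, we have $\varphi(A,EA)=\det A$ and
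\[
B(A)+R\,EA=A\Mat_s(R)+\Mat_s(R)A.
\]
Identify $\Hom_R(R^s,M)$ with $\Mat_s(R)/A\Mat_s(R)$. Right multiplication by $A$ is an endomorphism of this module with kernel $\End_R(M)$ and cokernel $Q(A,EA)$. The module has finite length, so the kernel and cokernel have the same length.
\end{proof}

\begin{lem}\label{eliminate}
Let $R$ be an Artinian local ring and $A,U\in\Mat_s(R)$.
\begin{enumerate}
\item If $g,h\in\GL_s(R)$, then $\delta(gAh,gUh)=\delta(A,U)$.
\item Suppose $s\geq2$ and $A=\diag(1,A')$. Let $u$ be the $(1,1)$ entry of $U$, and let $U'$ be $U$ with its first row and column deleted. Then
\[
\delta(A,U)=\delta(A',U'+uEA').
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The automorphism $X\mapsto gXh$ of $\Mat_s(R)$ sends $AV+WA$ to
\[
(gAh)(h^{-1}Vh)+(gWg^{-1})(gAh).
\]
Thus it carries $B(A)$ onto $B(gAh)$, and $Q(A,U)\cong Q(gAh,gUh)$. Moreover $\varphi(gAh,gUh)=\det(g)\det(h)\varphi(A,U)$.

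(2) For $X=(x_{ij})\in\Mat_s(R)$, write $X'$ for $X$ with its first row and column deleted. Define a surjection
\[
\pi\colon\Mat_s(R)\to\Mat_{s-1}(R),\qquad \pi(X)=X'+x_{11}EA'.
\]
For $V=(v_{ij})$ and $W=(w_{ij})$ we have
\[
\pi(AV+WA)=A'V'+\bigl(W'+(v_{11}+w_{11})E\bigr)A'.
\]
The traces of $V'$ and $W'+(v_{11}+w_{11})E$ add up to $\tr V+\tr W$, so $\pi(B(A))\subseteq B(A')$. Taking $V$ and $W$ with zero first row and column shows that equality holds.

Next suppose $\pi(X)=0$, that is, $X'=-x_{11}EA'$. Let $V$ be supported in the first row and agree with $X$ there. Let $W$ have zero first row, agree with $X$ in the rest of the first column, and satisfy $W'=-x_{11}E$. Then $X=AV+WA$ and $\tr V+\tr W=x_{11}-x_{11}=0$. Hence $\ker\pi\subseteq B(A)$, and $\pi$ induces an isomorphism $Q(A,U)\cong Q(A',\pi(U))$.

Finally, $\adj(A)=\diag(\det A',\adj(A'))$, so
\[
\varphi(A,U)=u\det A'+\varphi(A',U')=\varphi(A',\pi(U)).\qedhere
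\]
\end{proof}

For an Artinian local ring $(R,\m,k)$ we let $R(t)=R[t]_{\m R[t]}$. This is an Artinian local ring, flat over $R$, with maximal ideal $\m R(t)$. Therefore extension of scalars from $R$ to $R(t)$ preserves lengths.

Adding a variable to an entry of a matrix is a familiar device in the study of ideals of minors, see \cite{EN62,Br81}. We use it through the next lemma, whose proof is the simplest case of Serre's comparison between multiplicity and length.

\begin{lem}\label{perturb}
Let $R$ be an Artinian local ring and $A,U\in\Mat_s(R)$, with $U$ supported in the first row. Then
\[
\delta(A,U)\geq\delta(A+tE,U),
\]
where the right side is computed over $R(t)$.
\end{lem}

\begin{proof}
For an $R[t]$-module $X$, both $X/tX$ and $(0:_Xt)$ have finite length. We claim that
\[
\ell(X/tX)-\ell(0:_Xt)=\ell_{R(t)}(X\otimes_{R[t]}R(t)).
\]
Both sides are additive on short exact sequences, so we may take $X=R[t]/\p$ with $\p$ prime. If $\p=\m R[t]$, both sides are $1$. Otherwise $\p$ is maximal and both sides are $0$. This proves the claim.

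Apply it to the module $X=Q(A+tE,U)$ formed over $R[t]$. By Remark \ref{basics}(2), we get
\[
\ell(Q(A,U))\geq\ell_{R(t)}(Q(A+tE,U)).
\]
By Remark \ref{basics}(3), we have $\varphi(A+tE,U)=\varphi(A,U)$. The result follows.
\end{proof}

We end this section by relating our two classes of modules.

\begin{lem}\label{binomialhess}
Let $R$ be a local ring and $M$ a nonzero indecomposable binomial module with $\beta_1(M)\leq\beta_0(M)$. Then $M$ is a Hessenberg module.
\end{lem}

\begin{proof}
Among the presentation matrices of $M$ with at most two nonzero entries in each column, choose $A$ with the fewest rows, and then with the fewest columns. Let $e_1,\dots,e_r$ be the corresponding generators.

If some entry of $A$ were a unit, its column would give a relation $e_i=0$, or a relation $e_i=ce_j$ with $j\neq i$. Substituting for $e_i$ would produce a binomial presentation with fewer rows. So the entries of $A$ lie in $\m$ and $r=\beta_0(M)$. No column can be omitted, so $A$ has $\beta_1(M)\leq r$ columns.

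Form a graph on $e_1,\dots,e_r$ by joining two generators when some column involves both. The graph is connected, as otherwise $M$ would be a direct sum of two nonzero modules. We may therefore number the generators so that, for each $j<r$, some column involves exactly $e_{j+1}$ and one of $e_1,\dots,e_j$. Put such a column in position $j$. These $r-1$ columns are distinct, so at most one column is left. Put it in position $r$, or put a zero column there if none is left. The resulting matrix is Hessenberg.
\end{proof}

\section{How small can $\End_R(M)$ be?}\label{small}

Our goal is to show that $\delta(A,EA)$ is positive when $A$ is Hessenberg and $\coker A$ is not cyclic. In order to use induction, we replace $EA$ by an arbitrary matrix supported in the first row. The strict inequality comes from the case of size two.

\begin{lem}\label{sizetwo}
Let $(R,\m)$ be an Artinian local ring and $A,U\in\Mat_2(R)$. If the entries of $A$ lie in $\m$ and $U$ is supported in the first row, then $\delta(A,U)>0$.
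\end{lem}

\begin{proof}
Write $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. For $X=(x_{ij})$ we have
\[
\varphi(A,X)=dx_{11}-cx_{12}-bx_{21}+ax_{22}.
\]
In particular, $f=\varphi(A,U)$ lies in $(c,d)$. By Remark \ref{basics}(1), the map $\varphi(A,-)$ induces a map $\psi\colon Q(A,U)\to R/(f)$, whose cokernel is $R/(a,b,c,d)$.

Let $H_i$ be the Koszul homology of $a,b$ on $\overline R=R/(c,d)$. Then $\coker\psi\cong H_0$, so
\[
\delta(A,U)=\ell(\ker\psi)-\ell(H_0).
\]

We construct a surjection $\ker\psi\to H_1$. If $X$ represents an element of $\ker\psi$, then $ax_{22}-bx_{21}\in(c,d)$. So the image of $(x_{22},-x_{21})$ in $\overline R^{\,2}$ is a Koszul cycle. For $X=U$ this cycle is zero. For $X=AV+WA$, the second row of $X$ is congruent to $w_{21}(a,b)$ modulo $(c,d)$, so the cycle is the boundary $w_{21}(b,-a)$. Thus we have a well-defined map $\ker\psi\to H_1$.

Any cycle lifts to a pair $(p,q)\in R^2$ with $ap+bq=cy-dx$ for some $x,y\in R$. The matrix $X=\begin{pmatrix}x&y\\-q&p\end{pmatrix}$ satisfies $\varphi(A,X)=0$ and maps to that cycle. Hence the map is onto.

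Since $\overline R$ has finite length, $\ell(H_1)=\ell(H_0)+\ell(H_2)$. It follows that $\delta(A,U)\geq\ell(H_2)$. Finally $H_2=(0:_{\overline R}(a,b))$ contains the socle of $\overline R$, which is nonzero.
\end{proof}

\begin{prop}\label{induction}
Let $(R,\m,k)$ be an Artinian local ring and $A,U\in\Mat_s(R)$. Assume that $A$ is Hessenberg, that $A$ has rank at most $s-2$ modulo $\m$, and that $U$ is supported in the first row. Then $\delta(A,U)>0$.
\end{prop}

\begin{proof}
We use induction on $s\geq2$, for all Artinian local rings at once. Let $\rho$ be the rank modulo $\m$ of the matrix formed by the last $s-1$ rows of $A$. Then $\rho\leq s-2$.

First suppose $\rho=s-2$. This is always so when $s=2$. By column operations and by row operations among the last $s-1$ rows, we may assume that rows $2,\dots,s-1$ of $A$ are the first $s-2$ standard basis vectors, and that row $s$ begins with $s-2$ zeros. Subtract multiples of rows $2,\dots,s-1$ from the first row to clear its first $s-2$ entries, and then move the first row to position $s-1$. This turns $A$ into $\diag(1,\dots,1,A_0)$ with $A_0$ of size two. The entries of $A_0$ lie in $\m$, by our assumption on the rank of $A$.

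The same operations turn $U$ into a matrix supported in row $s-1$, since the last $s-1$ rows of $U$ are zero. Apply Lemma \ref{eliminate}(1), and then apply Lemma \ref{eliminate}(2) $s-2$ times, with $u=0$ each time. We get $\delta(A,U)=\delta(A_0,U_0)$, where $U_0$ is supported in the first row. This is positive by Lemma \ref{sizetwo}.

Now suppose $\rho\leq s-3$. By Lemma \ref{perturb}, it is enough to show that $\delta(A+tE,U)>0$ over $R(t)$. The matrix $A+tE$ is Hessenberg, its $(1,1)$ entry is a unit, and its rank over $k(t)$ is at most $\rho+1\leq s-2$. Its first column vanishes below the second row. We can therefore bring it to the form $\diag(1,A')$ by scaling the first row, subtracting a multiple of the first row from the second, and then performing column operations to clear the first row.

The matrix $A'$ differs from the lower right block of $A$ only in its first row, so it is Hessenberg. It has size $s-1$ and rank at most $s-3$ over $k(t)$. The same operations turn $U$ into a matrix whose nonzero entries lie in the first two rows. Let $u$ be the $(1,1)$ entry of that matrix and $U'$ its lower right block. Both $U'$ and $uEA'$ are supported in the first row. By Lemma \ref{eliminate} and the induction hypothesis,
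\[
\delta(A+tE,U)=\delta(A',U'+uEA')>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{endlength}
Let $R$ be an Artinian local ring, let $A$ be a Hessenberg matrix over $R$, and set $M=\coker A$. Then
\[
\ell(\End_R(M))\geq \ell(R/(\det A)),
\]
with equality if and only if $M$ is cyclic.
\end{theorem}

\begin{proof}
If $M$ is cyclic, then its annihilator is its zeroth Fitting ideal $(\det A)$, and $\End_R(M)\cong R/(\det A)$. Otherwise $A$, of size $s$ say, has rank at most $s-2$ modulo $\m$. As $EA$ is supported in the first row, Proposition \ref{induction} and Lemma \ref{endlemma} give the strict inequality.
\end{proof}

We pass to higher dimension by the usual method of reducing $\Hom$ modulo a regular sequence, as in \cite[Proposition 2.7]{DEL}.

\begin{cor}\label{free}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$ and $M$ a maximal Cohen--Macaulay Hessenberg module. If $\End_R(M)\cong R$ and $\Ext^i_R(M,M)=0$ for $1\leq i\leq d$, then $M\cong R$.
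\end{cor}

\begin{proof}
Since $\End_R(M)\cong R$, the module $M$ is faithful. So it suffices to show that $M$ is cyclic, which we do by induction on $d$. Write $M=\coker A$ with $A$ Hessenberg.

If $d=0$, then $\det A=0$, because $\det A$ annihilates $M$. Thus equality holds in Theorem \ref{endlength}, and $M$ is cyclic.

Let $d>0$. Choose $x\in\m$ regular on $R$, and hence on $M$, and let bars denote reduction modulo $x$. Apply $\Hom_R(M,-)$ to the exact sequence
\[
0\to M\xrightarrow{x}M\to\overline M\to0,
\]
and use that $\Ext^i_R(M,\overline M)\cong\Ext^i_{\overline R}(\overline M,\overline M)$ for all $i$. We obtain $\End_{\overline R}(\overline M)\cong\overline R$ and $\Ext^i_{\overline R}(\overline M,\overline M)=0$ for $1\leq i\leq d-1$. The module $\overline M$ is Hessenberg and maximal Cohen--Macaulay over $\overline R$, so it is cyclic by induction. By Nakayama's lemma, so is $M$.
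\end{proof}

\begin{example}
The vanishing of $\Ext$ cannot be omitted from Corollary \ref{free}. Let $R=k[[x,y,z,w]]/(xw-yz)$ and $M=\coker\begin{pmatrix}x&y\\z&w\end{pmatrix}$. Then $M$ is a maximal Cohen--Macaulay module of rank one over a normal domain, so $\End_R(M)\cong R$. However, $M$ is not free.
\end{example}

\begin{remark}
The Hessenberg condition is used only in the second case of Proposition \ref{induction}. Without it, clearing the first column spreads $U$ over several rows. Then $\varphi$ need not be preserved by the next perturbation, and the induction stops.
\end{remark}

\section{When does $\w$ have more relations than generators?}\label{canonical}

In this section $R$ is a Cohen--Macaulay local ring with canonical module $\w$. We refer to \cite[Section 3.3]{BH93} for the following facts. The module $\w$ is maximal Cohen--Macaulay, with $\End_R(\w)\cong R$ and $\Ext^i_R(\w,\w)=0$ for $i>0$. In particular, it is indecomposable. It is compatible with localization and with reduction modulo a regular sequence, and it is free if and only if $R$ is Gorenstein.

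\begin{prop}\label{binomialomega}
If $\w$ is a Hessenberg module, then $R$ is Gorenstein. If $\w$ is binomial and $R$ is not Gorenstein, then $\beta_1(\w)>\beta_0(\w)$.
\end{prop}

\begin{proof}
The first statement is Corollary \ref{free} for $M=\w$. The second follows from the first and Lemma \ref{binomialhess}.
\end{proof}

The binomial condition only needs to be checked at the minimal primes. For this we use the following result, see \cite[Theorem 7.1]{Ki26}.

\begin{theorem}[Kimura]\label{kimura}
Suppose that $R_\p$ is Gorenstein for every minimal prime $\p$ of $R$. If $\beta_1(\w)\leq\beta_0(\w)$, then $R$ is Gorenstein.
\end{theorem}

\begin{theorem}\label{genericbinomial}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\w$. Assume that $\w_\p$ is binomial for every minimal prime $\p$ of $R$. If $R$ is not Gorenstein, then $\beta_1(\w)>\beta_0(\w)$.
\end{theorem}

\begin{proof}
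Suppose $\beta_1(\w)\leq\beta_0(\w)$. Then $\w$ has a square presentation matrix, and so does $\w_\p$ for each minimal prime $\p$. Over a local ring, any presentation matrix is equivalent to a minimal one, enlarged by an identity block and some zero columns. Hence $\beta_1(\w_\p)\leq\beta_0(\w_\p)$ over $R_\p$. By Proposition \ref{binomialomega}, each $R_\p$ is Gorenstein. Then $R$ is Gorenstein by Theorem \ref{kimura}, a contradiction.
\end{proof}

Sufficiently fine gradings provide binomial canonical modules. We begin with the Artinian case, where the grading group may have torsion.

\begin{lem}\label{artiniangraded}
Let $K$ be a field and $T$ a finite dimensional local $K$-algebra. Suppose that $T$ is graded by an abelian group, and that each graded piece has dimension at most one. Then $\w_T$ is binomial.
\end{lem}

\begin{proof}
The module $\w_T=\Hom_K(T,K)$ is graded, and its graded pieces also have dimension at most one. Let $x_1,\dots,x_m$ and $e_1,\dots,e_m$ be homogeneous $K$-bases of $T$ and $\w_T$. For all $i,j$ there are an index $l(i,j)$ and a scalar $c_{ij}\in K$ such that
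\[
x_ie_j=c_{ij}e_{l(i,j)}.
\]
The $T$-module defined by these generators and relations is spanned over $K$ by the $e_j$, and it maps onto $\w_T$. By comparing dimensions, it is isomorphic to $\w_T$.
\end{proof}

\begin{theorem}\label{multigraded}
Let $S$ be a finitely generated algebra over a field $k$, with a $\Z^n$-grading such that $\dim_kS_a\leq 1$ for all $a\in\Z^n$. Let $\q$ be a prime of $S$ such that $R=S_\q$ is Cohen--Macaulay and not Gorenstein. Then $\beta_1(\w_R)>\beta_0(\w_R)$.
\end{theorem}

\begin{proof}
The ring $R$ is a quotient of a regular local ring, so it has a canonical module. By Theorem \ref{genericbinomial}, it suffices to show that $S_\p$ satisfies the hypotheses of Lemma \ref{artiniangraded} for each minimal prime $\p$ of $S$.

As $\Z^n$ is torsion-free, minimal primes of $\Z^n$-graded rings are homogeneous. Let $T$ be obtained from $S$ by inverting all homogeneous elements outside $\p$. Passing to a common denominator shows that $\dim_kT_a\leq1$ for all $a$. Every homogeneous element of $T$ is a unit or lies in $\p T$, so every proper homogeneous ideal is contained in $\p T$. It follows that $\p T$ is the only minimal prime of $T$, and hence is nilpotent.

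Let $H\subseteq\Z^n$ be the group of degrees of the homogeneous units of $T$, and set $L=\bigoplus_{h\in H}T_h$. If $h\in H$, then $T_h$ is spanned by a unit. If $a\notin H$, then $T_a\subseteq\p T$. Therefore $T=L\oplus\p T$, and $L\cong T/\p T$ is a domain. Let $K$ be its field of fractions.

The ring $T\otimes_LK$ is a localization of $S$ at elements outside $\p$. In it, $\p$ generates a nilpotent ideal with quotient $K$. So this ring is local and equals $S_\p$, and it is finite dimensional over $K$.

For a coset $\gamma\in\Z^n/H$, put $T_\gamma=\bigoplus_{a\in\gamma}T_a$. Multiplication by a unit of degree $h$ is a bijection $T_a\to T_{a+h}$. Thus $T_\gamma=L\,T_a$ for any $a\in\gamma$, and $T_\gamma$ is a cyclic $L$-module. We conclude that
\[
S_\p=\bigoplus_{\gamma\in\Z^n/H}T_\gamma\otimes_LK
\]
is a grading whose pieces have dimension at most one over $K$.
\end{proof}

\begin{remark}
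When $R$ is Artinian, Theorem \ref{multigraded} follows from Proposition \ref{binomialomega} and does not depend on Theorem \ref{kimura}.
\end{remark}

\begin{example}
Let $\Lambda\subseteq\Z^n$ be a finitely generated monoid, not necessarily normal, and let $I$ be a monomial ideal of $k[\Lambda]$. Then Theorem \ref{multigraded} applies to every Cohen--Macaulay localization of $k[\Lambda]/I$ that is not Gorenstein.

The inequality is sharp in this class for every type $r\geq2$. For $R=k[x,y]/(x,y)^r$, the transpose of the Hilbert--Burch matrix gives $\beta_0(\w)=r$ and $\beta_1(\w)=r+1$.

Artinian rings in this class need not be smoothable, so one cannot reach them all by deforming to reduced rings and using Theorem \ref{kimura}. An example in characteristic zero is
\[
k[x,y,z,w]/\bigl((x,y)^2+(z,w)^2+(xw-yz)\bigr),
\]
see \cite[Section 5]{CEVV09}.
\end{example}

\section{Further applications and the general case}

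We give two more classes of rings for which the question has a positive answer. The first requires no grading.

\begin{cor}\label{typetwo}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\w$. Suppose that $R_\p$ has type at most two for every minimal prime $\p$. If $R$ is not Gorenstein, then $\beta_1(\w)>\beta_0(\w)$.
\end{cor}

\begin{proof}
A module with at most two generators is binomial, so Theorem \ref{genericbinomial} applies.
\end{proof}

For monomial ideals $J$, the next result is due to Kimura \cite{Ki26}, who does not need the ambient ring to contain a field.

\begin{cor}\label{regseq}
Let $G$ be a Gorenstein local ring containing a field $k$, and let $x_1,\dots,x_m$ be a $G$-regular sequence. View $G$ as an algebra over $P=k[X_1,\dots,X_m]$ by sending $X_i$ to $x_i$. Let $J\subseteq(X_1,\dots,X_m)$ be an ideal of $P$ such that $P/J$ has a $\Z^n$-grading with pieces of dimension at most one. For instance, $J$ may be the sum of a toric ideal and a monomial ideal.

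If $R=G/JG$ is Cohen--Macaulay and not Gorenstein, then $\beta_1(\w_R)>\beta_0(\w_R)$.
\end{cor}

\begin{proof}
Let $\q=(X_1,\dots,X_m)$. Since the $x_i$ form a regular sequence, the local map $P_\q\to G$ is flat, and its closed fiber $G/(x_1,\dots,x_m)$ is Gorenstein. Hence $R$ is flat over $R_0=(P/J)_\q$ with the same closed fiber. It follows that $R_0$ is Cohen--Macaulay and $\w_R\cong\w_{R_0}\otimes_{R_0}R$, see \cite[Theorems 2.1.7 and 3.3.14]{BH93}. So the two canonical modules have the same Betti numbers, and $R_0$ is not Gorenstein. Now use Theorem \ref{multigraded}.
\end{proof}

Our proof of Proposition \ref{binomialomega} for Artinian rings used nothing about $\w$ beyond $\End_R(\w)\cong R$. We close by showing that no generality is lost in this way. The argument uses idealization, in the manner of Reiten \cite{Re72}.

\begin{prop}\label{equivalence}
The following statements are equivalent.
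\begin{enumerate}
\item Every Cohen--Macaulay local ring with a canonical module $\w$ satisfying $\beta_1(\w)\leq\beta_0(\w)$ is Gorenstein.
\item Over every Artinian local ring $R$, each module $M$ with $\End_R(M)\cong R$ and $\beta_1(M)\leq\beta_0(M)$ is free.
\end{enumerate}
\end{prop}

\begin{proof}
For $(2)\Rightarrow(1)$, reduce modulo a system of parameters. This preserves the Betti numbers of the canonical module, and we can take $M=\w$.

Assume (1), and let $R$ and $M$ be as in (2). Then $M$ is faithful, so the homothety map $R\to\End_R(M)$ is injective. It is bijective by comparing lengths. Set $N=\Hom_R(M,\w_R)$ and $S=R\ltimes N$. By Matlis duality,
\[
\w_S=\Hom_R(S,\w_R)\cong M\oplus\w_R,
\]
where $N$ annihilates $\w_R$ and acts on $M$ by evaluation.

The inclusion of $M$ induces an $S$-linear map $M\otimes_RS\to\w_S$. It is the direct sum of the identity of $M$ and the evaluation map $M\otimes_RN\to\w_R$. The Matlis dual of the latter is the homothety map, so $\w_S\cong M\otimes_RS$. Consequently
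\[
\beta_1^S(\w_S)\leq\beta_1^R(M)\leq\beta_0^R(M)=\beta_0^S(\w_S).
\]
By (1), $S$ is Gorenstein. Thus $M$ is cyclic, and being faithful it is free.
\end{proof}

Corollary \ref{free} and Lemma \ref{binomialhess} prove statement (2) for Hessenberg modules and for binomial modules. We do not know whether it holds for an arbitrary $3\times3$ presentation matrix, nor whether Theorem \ref{endlength} holds for all square matrices. A positive answer to the latter would settle the question of Jorgensen and Leuschke in general.

\end{document}
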